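\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The asymptotic number of closed lambda terms for all weightings of their De Bruijn representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give sizes $a,b,c,d$ to the zeros, successors, abstractions and applications of a lambda term. For $b\ge1$, Gittenberger and Go{\l}\k{e}biewski showed that there are $\Theta(n^{-3/2}\rho^{-n})$ closed terms of size $n$, and an asymptotic equivalent was found later. We determine the asymptotic number of closed and of $m$-open terms for every choice of weights for which these numbers are finite. For $b\ge1$ we obtain a complete expansion, uniform in $m$. The main result concerns $b=0$, where the generating function diverges and the known bounds differ by an exponential factor. It solves the classical problem of counting closed lambda terms asymptotically when every variable has size zero or size one. It also yields a Gaussian limit law for the number of abstractions.
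\end{abstract}

\section{Introduction}

Lambda terms are built from variables by abstraction $\lambda x.M$ and application $(M\,N)$, and they are counted up to renaming of bound variables. In De Bruijn's notation a variable is replaced by the distance to its binder, written as a string of successors $S$ followed by a zero.

\begin{definition}
A \emph{skeleton} is a plane rooted tree with unary nodes (abstractions), binary nodes (applications) and leaves (variables). The \emph{level} $h(\nu)$ of a leaf $\nu$ is the number of unary nodes above it. A \emph{lambda term} is a skeleton in which each leaf carries a word $S^j0$ with $j\ge0$. It is \emph{$m$-open} if $j<m+h(\nu)$ at every leaf $\nu$, and \emph{closed} if it is $0$-open.
\end{definition}

Following~\cite{GG16}, we measure terms by
\[
|S^j0|=a+bj,\qquad |\lambda M|=|M|+c,\qquad |M\,N|=|M|+|N|+d,
\]
and we write $L_{m,n}$ for the number of $m$-open terms of size $n$. Well-known choices of $(a,b,c,d)$ are:
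\begin{itemize}
\item $(1,1,1,1)$, natural counting~\cite{BGLZ16};
\item $(2,1,2,2)$, binary lambda calculus~\cite{Tr06};
\item $(0,0,1,1)$, variables of size zero~\cite{DGKRTZ13,GL13};
\item $(1,0,1,1)$, where the size is the number of nodes~\cite{BGGJ13,BGGG18}.
\end{itemize}

\begin{assumption}\label{ass}
The weights are nonnegative integers with $c\ge1$, $s:=a+d\ge1$ and $\gcd(b,c,s)=1$.
\end{assumption}

Nothing is lost by this. If $c=0$ or $s=0$, then infinitely many closed terms share one size. All sizes are congruent to $a$ modulo $\gamma=\gcd(b,c,s)$, and the map $n\mapsto(n-a)/\gamma$ reduces the problem to the weights $(0,b/\gamma,c/\gamma,s/\gamma)$.

Gittenberger and Go{\l}\k{e}biewski~\cite{GG16} assume in addition that $b\ge1$, and prove $L_{m,n}=\Theta(n^{-3/2}\rho^{-n})$. Under the same hypothesis, Bodini, Gittenberger and Go{\l}\k{e}biewski~\cite{BGG18} obtained $L_{m,n}\sim Cn^{-3/2}\rho^{-n}$. Bendkowski, Bodini and Dovgal~\cite{BBD19} gave another proof for natural counting, based on a theory of infinite algebraic systems.

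The hypothesis $b\ge1$ is needed if one counts all terms, but the numbers $L_{m,n}$ are finite for $b=0$ as well. This case contains the last two models above and is the oldest form of the problem. The growth is then superexponential. David et al.~\cite{DGKRTZ13} and Bodini, Gardy, Gittenberger and Jacquot~\cite{BGGJ13} gave upper and lower bounds, separated by exponential gaps. Asymptotic equivalents are known for subclasses, for instance when the number or the nesting depth of the abstractions is bounded~\cite{BGGG18}, or when each abstraction binds a bounded number of variables~\cite{Bo26a}. To our knowledge the unrestricted problem has remained open; see the introductions of~\cite{BBD19,Bo26a}. We solve it here.

{\bf Notations.}
We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if also $g\ll f$. The closed first quadrant is $Q=\{w:\Re w\ge0,\ \Im w\ge0\}$. Square roots of points of the closed upper half-plane are taken in $Q$. For $w,w'\in Q$ we have $|w+w'|\ge\max(|w|,|w-w'|)$, and therefore
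\begin{equation}\label{eq:Q}
|w|\,|w-w'|\le|w^2-w'^2|,\qquad |w-w'|^2\le|w^2-w'^2|.
\end{equation}

{\bf Plan of the paper.}
The results are stated in Section~\ref{sec:main}, and the case $b\ge1$ is settled in Section~\ref{sec:pos}. The rest of the paper treats $b=0$. Section~\ref{sec:rad} studies an infinitely nested radical. Section~\ref{sec:N} uses it to count terms by applications and abstractions, and Section~\ref{sec:sum} completes the proof. Explicit formulas for the two classical models follow in Section~\ref{sec:classical}.

\section{Main results}\label{sec:main}

Decomposing a term at its root shows that the series $L_m(z)=\sum_nL_{m,n}z^n$ satisfy
\begin{equation}\label{eq:L}
L_m(z)=z^a\sum_{j=0}^{m-1}z^{bj}+z^cL_{m+1}(z)+z^dL_m(z)^2 .
\end{equation}
For $b\ge1$ put $D(z)=(1-z^c)^2-4z^s/(1-z^b)$. This function has a simple zero $\rho\in(0,1)$ and is positive on $[0,\rho)$.

\begin{theorem}\label{thm:1}
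Let $b\ge1$. There is $\eps>0$ such that all $L_m(z)$ continue analytically to $\{|z|<\rho+\eps\}\setminus[\rho,\infty)$. There are constants $C_{m,j}$ such that for every $J\ge1$, uniformly in $m\ge0$,
\[
L_{m,n}=\rho^{-n}n^{-3/2}\Bigl(\sum_{j=0}^{J-1}\frac{C_{m,j}}{n^j}+O(n^{-J})\Bigr).
\]
The leading constant is
\[
C_{m,0}=\frac{\sqrt{-\rho D'(\rho)}}{4\sqrt\pi\,\rho^d}\prod_{j\ge m}\frac{\rho^c}{1-2\rho^dL_j(\rho)}>0 .
\]
\end{theorem}

The answer for $b=0$ involves one special function. For $\beta>0$ and real $x$ let
\[
v_\beta(x)=\sqrt{x-\tfrac{\beta^2}4+\beta\sqrt{x-1-\tfrac{\beta^2}4+\beta\sqrt{x-2-\tfrac{\beta^2}4+\cdots}}}\ \in Q .
\]
For $x>0$ let
\[
g_\beta(x)=\sqrt x\,\Bigl(1+\frac{2\sqrt x}\beta\Bigr)^{-3/2}\exp\Bigl(-\int_0^x\log\Bigl(1+\frac{2\sqrt y}\beta\Bigr)dy\Bigr),
\]
and define
\begin{equation}\label{eq:kappa}
\kappa(\beta)=\lim_{X\to\infty}\int_X^{X+1}\frac{\Im v_\beta(x)}{g_\beta(x)}\,dx .
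\end{equation}
We show in Section~\ref{sec:rad} that the radical converges and that $0<\kappa(\beta)<\infty$. Further, put
\[
\Phi(u)=\frac{1-2u}4\log\frac1u-\frac{(1-u)(1-3u)}8,\qquad \psi(z)=\frac{\Phi(z^c)}{z^s}.
\]
On a small interval $(0,z_0)$ the function $-z\psi'(z)$ decreases from $+\infty$. For large $n$ let $\zeta=\zeta_n$ be the solution in this interval of
\begin{equation}\label{eq:saddle}
-\zeta\psi'(\zeta)=n-a .
\end{equation}
It satisfies $\zeta^s\sim c\log n/(4n)$.

\begin{theorem}\label{thm:2}
Let $b=0$, fix $m\ge0$, and put $\beta=\zeta^{c-s/2}$. As $n\to\infty$,
\[
L_{m,n}\sim\frac{\kappa(\beta)}{\sqrt{2\pi sn}}\;\zeta^{c(3/2-m)-s}\;\zeta^{a-n}e^{-\psi(\zeta)} .
\]
Here
\[
\kappa(\beta)\sim
\begin{cases}
1&\text{if }s>2c,\\
\kappa(1)&\text{if }s=2c,\\
(2\pi)^{1/4}\bigl(\beta\log(1/\beta)\bigr)^{-3/2}&\text{if }s<2c.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:clt}
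Let $b=0$, and let $K_n$ be the number of abstractions in a uniformly random $m$-open term of size $n$. Put $k_0=-\zeta^{c-s}\Phi'(\zeta^c)\sim n/(c\log n)$. Then $(K_n-k_0)\,c\log n/\sqrt{sn}$ converges in distribution to a standard normal variable.
\end{corollary}

Let us outline the proof of Theorem~\ref{thm:2}. Nested radicals were used in~\cite{BGGG18} to locate the singularities belonging to terms of bounded depth. The infinite radical is singular at the origin, so we evaluate it on its branch cut instead. If abstractions receive a fixed real weight, the weighted number of terms with $N$ applications turns out to be a Stieltjes moment, with a density given by $\Im v_\beta$. We find the asymptotics of this density by a WKB-type approximation, with an Airy turning point when $\beta$ is large. (Such an analysis also occurs in Bodini's work~\cite{Bo26b} on linear normal terms.) A local limit theorem then lets us prescribe the number of abstractions. It rests on the abstractions at the head of a term, whose abundance was observed in~\cite{DGKRTZ13}.

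\section{Successors of positive size}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $Y_m=1-2z^dL_m$ and $E(z)=4z^s/(1-z^b)$. Then \eqref{eq:L} becomes
\begin{equation}\label{eq:Ypos}
Y_m^2=D-z^{2c}+Ez^{bm}+2z^cY_{m+1}.
\end{equation}
The series $L_\infty$ of all terms satisfies \eqref{eq:L} with $m=\infty$, so $Y_\infty=z^c+\sqrt D$. In particular $2\rho^dL_\infty(\rho)=1-\rho^c$. Since $L_\infty$ dominates each $L_m$ coefficientwise,
\begin{equation}\label{eq:ReY}
\Re Y_m(z)\ge\rho^c\qquad(|z|\le\rho,\ 0\le m\le\infty).
\end{equation}
A zero of $D$ solves $4z^s(1-z^b)^{-1}(1-z^c)^{-2}=1$. By the triangle inequality and Assumption~\ref{ass}, the only such zero with $|z|\le\rho$ is $\rho$.

We now treat $\sqrt D$ as an independent variable $y$ and work near the compact set $\mathcal G=\{(z,\sqrt{D(z)}):|z|\le\rho\}$. Following a classical device of Poincar\'e, we seek $F(x)=z^c+y+\sum_{j\ge1}f_j(z,y)x^j$ with
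\[
F(x)^2=y^2-z^{2c}+Ex+2z^cF(z^bx).
\]
This amounts to
\[
2\bigl(z^c+y-z^{c+bj}\bigr)f_j=E\,\mathbf 1_{j=1}-\sum_{i=1}^{j-1}f_if_{j-i}.
\]
By \eqref{eq:ReY}, $|z^c+y|-|z|^{c+b}\ge\rho^c(1-\rho^b)$ on $\mathcal G$. So on some neighbourhood of $\mathcal G$ the factors on the left are bounded away from zero, uniformly in $j$. By induction, $|f_j|$ is at most $M^{2j-1}$ times the $(j-1)$st Catalan number, for some constant $M$. Thus $\hat Y_m(z,y)=F(z^{bm})$ is analytic there for all $m\ge m_0$, and $\hat Y_m=z^c+y+O(|z|^{bm})$.

On $\mathcal G$ both $Y_m$ and $\hat Y_m$ satisfy \eqref{eq:Ypos}, so
\[
(Y_m+\hat Y_m)(Y_m-\hat Y_m)=2z^c(Y_{m+1}-\hat Y_{m+1}).
\]
For small $|z|$ all these functions are uniformly close to $1$, and iterating gives $Y_m=\hat Y_m$. By the identity theorem and continuity this holds on all of $\mathcal G$. For $m<m_0$ we successively define $\hat Y_m$ as the principal square root of $y^2-z^{2c}+Ez^{bm}+2z^c\hat Y_{m+1}$. By \eqref{eq:ReY}, it is analytic near $\mathcal G$ and equals $Y_m$ on $\mathcal G$.

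Hence $Y_m(z)=\hat Y_m(z,\sqrt{D(z)})$, where the $\hat Y_m$ are analytic and uniformly bounded on a common neighbourhood of $\mathcal G$. This gives the continuation. It also shows that near $\rho$ each $L_m$ is a convergent power series in $\sqrt{1-z/\rho}$, with bounds independent of $m$. Termwise transfer~\cite[Ch.~VI]{FS09} yields the expansion.

Finally, at $(\rho,0)$ we have $\hat Y_m\,\partial_y\hat Y_m=\rho^c\,\partial_y\hat Y_{m+1}$, and $\partial_y\hat Y_m\to1$ as $m\to\infty$. So $\partial_y\hat Y_m=\prod_{j\ge m}\rho^c/Y_j(\rho)$. The product is positive because $Y_j(\rho)=\rho^c+O(\rho^{bj})$. The value of $C_{m,0}$ now follows from $[z^n]\sqrt{1-z}\sim-n^{-3/2}/(2\sqrt\pi)$.
\end{proof}

\section{The nested radical}\label{sec:rad}

In this section the implied constants are absolute unless stated otherwise, and we often omit the index $\beta$. The map $F_x(w)=\sqrt{x-\beta^2/4+\beta w}$ sends $Q$ to itself.

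\begin{lemma}\label{lem:conv}
If $w_H\in Q$ and $w_H=O(\sqrt H)$, then
\[
v(x)=\lim_{H\to\infty}F_x\circ F_{x-1}\circ\dots\circ F_{x-H+1}(w_H)
\]
exists and does not depend on $(w_H)$. It is continuous in $(\beta,x)$, and bounded when $\beta$ and $x$ are bounded. The functions $p=\Re v$ and $q=\Im v$ are positive, and
\begin{equation}\label{eq:v}
v(x)^2=x-\frac{\beta^2}4+\beta v(x-1),\qquad q(x)=\frac{\beta\,q(x-1)}{2p(x)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ and $x$ be bounded. Put $v_H=w_H$ and $v_j=F_{x-j}(v_{j+1})$. Backward induction gives $|v_j|\le M\sqrt{j+1}$, with $M$ independent of $H$. Hence $\Re v_j^2=-j+O(\sqrt{j+1})$, and there is $j_0$ such that $|v_j|\ge2\beta$ and $\Re v_j^2\le-1$ for $j_0\le j<H$. For two such sequences, \eqref{eq:Q} gives $|v_j-v_j'|\le\frac12|v_{j+1}-v_{j+1}'|$ in this range. So $v_{j_0}$ converges uniformly as $H\to\infty$, and then so does $v_0$. This proves continuity and \eqref{eq:v}. For very negative $x$ we have $\Re v(x)^2<0$, so $q(x)>0$. Positivity of $p$ and $q$ then propagates by $2p(x)q(x)=\beta q(x-1)$.
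\end{proof}

For $|x|\ge2$ we compare $v$ with
\[
\tilde v(x)=\frac\beta2+\sqrt x-\frac\beta{4x}.
\]
Its residual $r(x)=\tilde v(x)^2-x+\beta^2/4-\beta\tilde v(x-1)$ equals
\begin{equation}\label{eq:r}
\beta\Bigl(\sqrt x-\sqrt{x-1}-\frac1{2\sqrt x}\Bigr)+\frac{\beta^2}{16x^2}+\frac{\beta^2}{4x(x-1)}\ll\frac\beta{|x|^{3/2}}+\frac{\beta^2}{x^2}.
\end{equation}
For $x\ge2$, the function $f(x)=\log(1+2\sqrt x/\beta)$ satisfies $f'(x)=1/(\sqrt x(\beta+2\sqrt x))$ and $f''(x)\ll x^{-2}$. By Taylor's formula, both $\log(g(x-1)/g(x))$ and $\log(2\tilde v(x)/\beta)$ are equal to $f(x)+f'(x)-1/(2x)+O(x^{-2})$. Thus
\begin{equation}\label{eq:g}
\frac{g(x-1)}{g(x)}=\frac{2\tilde v(x)}\beta\,e^{O(x^{-2})}=\Bigl(1+\frac{2\sqrt x}\beta\Bigr)e^{O(1/x)}\qquad(x\ge2).
\end{equation}
Write $R(x)=q(x)/g(x)$ and $\eps(x)=|v(x)-\tilde v(x)|$.

\begin{lemma}\label{lem:outer}
Suppose that $X\ge\max(2,\beta^{2/3})$ and $p(X)\ge\beta/2$. Then the limit $\Pi(X)=\lim_{j\to\infty}R(X+j)$ exists and is positive. For $x=X,X+1,\dots$ we have
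\[
\log\frac{R(x)}{\Pi(X)}\ll\frac{\eps(x)}{\sqrt x}+\frac1x+\frac\beta{x^{3/2}},\qquad \eps(x)\ll\eps(X)+1+\beta^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $x\in\{X+1,X+2,\dots\}$. Induction gives $p(x)^2\ge\Re v(x)^2\ge x+\beta^2/4$, so the hypotheses hold at $x$ as well. Also $\tilde v(x)\ge(\beta+\sqrt x)/2$. From $v(x)^2-\tilde v(x)^2=\beta(v-\tilde v)(x-1)-r(x)$ we get
\begin{equation}\label{eq:eps}
\Bigl(\beta+\frac{\sqrt x}2\Bigr)\eps(x)\le\beta\,\eps(x-1)+|r(x)|.
\end{equation}
Hence $\eps(x)\le\max(\eps(x-1),2|r(x)|/\sqrt x)$, and \eqref{eq:r} gives the second estimate.

Now multiply \eqref{eq:eps} by the decreasing function $1/(\sqrt x(\beta+\sqrt x))$ and sum over $x$. The terms $\beta\eps$ telescope, leaving
\[
\sum_{x>X}\frac{\eps(x)}{2(\beta+\sqrt x)}\le\frac{\eps(X)}{\sqrt X}+\sum_{x>X}\frac{|r(x)|}{\sqrt x(\beta+\sqrt x)}\ll\frac{\eps(X)}{\sqrt X}+\frac1X+\frac\beta{X^{3/2}} .
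\]
By \eqref{eq:v} and \eqref{eq:g},
\[
\log\frac{R(x)}{R(x-1)}=\log\frac{\tilde v(x)}{p(x)}+O(x^{-2})\ll\frac{\eps(x)}{\beta+\sqrt x}+\frac1{x^2}.
\]
This proves the existence of the limit and the first estimate at $X$. The same argument applies with any later $x$ in place of $X$.
\end{proof}

For large $\beta$ we must pass through the turning point $x=0$. Let $\phi=\mathrm{Ai}+i\,\mathrm{Bi}$ and $V=\phi'/\phi$. The Airy equation, the Wronskian and the standard expansions \cite[\S\S9.2, 9.7]{DLMF} give $V'(\xi)+V(\xi)^2=\xi$ and $\Im V=1/(\pi|\phi|^2)>0$ on the real line, together with
\begin{equation}\label{eq:airy}
\begin{aligned}
V(\xi)&=\sqrt\xi+O(1/|\xi|)&&(\xi\to\pm\infty),\\
\Im V(\xi)&\sim\sqrt\xi\,e^{-4\xi^{3/2}/3}&&(\xi\to+\infty).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:airy}
As $\beta\to\infty$, we have $\beta^{-1/3}\bigl(v(\beta^{2/3}\xi)-\beta/2\bigr)\to V(\xi)$, locally uniformly in $\xi$.
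\end{lemma}

\begin{proof}
Let $\dist$ denote hyperbolic distance in the upper half-plane. By the Schwarz--Pick lemma, $F_x$ does not increase it. Let $w(x)$ be an approximate solution of \eqref{eq:v} with values in $Q$, positive imaginary part and residual $r_w(x)$. Put $\delta(x)=|r_w(x)|/(|w(x)|\Im w(x))$. If $\delta(x)\le1/2$, then \eqref{eq:Q} gives
\begin{equation}\label{eq:defect}
\dist\bigl(F_x(w(x-1)),w(x)\bigr)\le2\delta(x).
\end{equation}

Fix a large $\Lambda$ and let $\beta\ge1$. For $x\le-\Lambda\beta^{2/3}$ take $w=\tilde v$. Here $|\tilde v|\ge\beta/2$ and $\Im\tilde v=\sqrt{|x|}$, so $\delta(x)\ll x^{-2}+\beta|x|^{-5/2}$ by \eqref{eq:r}. We use Lemma~\ref{lem:conv} with $w_H=\tilde v(x-H)$ and add up the errors \eqref{eq:defect}. This gives $\dist(v(x),\tilde v(x))\ll1/\Lambda$.

Next let $\hat v(x)=\beta/2+\beta^{1/3}V(\beta^{-2/3}x)$. By \eqref{eq:airy}, $\dist(\tilde v(x),\hat v(x))\ll1/\Lambda$ for $x\le-\Lambda\beta^{2/3}$. For $|x|\le\Lambda\beta^{2/3}$ and large $\beta$ take $w=\hat v$. With $\xi=\beta^{-2/3}x$ and $\eta=\beta^{-2/3}$, its residual is
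\[
\beta^{2/3}\Bigl(V(\xi)^2-\xi+\frac{V(\xi)-V(\xi-\eta)}\eta\Bigr)=O_\Lambda(1).
\]
So $\delta(x)=O_\Lambda(\beta^{-4/3})$ at each of the $O_\Lambda(\beta^{2/3})$ steps. Therefore
\[
\dist(v(x),\hat v(x))\le O(1/\Lambda)+O_\Lambda(\beta^{-2/3})\qquad(|x|\le\Lambda\beta^{2/3}).
\]
The distance is invariant under $w\mapsto\beta^{-1/3}(w-\beta/2)$. Let $\beta\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\begin{proposition}\label{prop:Pi}
There are a constant $C_0$ and a positive function $\Pi_\beta(x)$, continuous in $(\beta,x)$ and $1$-periodic in $x$, with the following properties.
\begin{enumerate}
\item[(i)] For all $\beta>0$ and $x\ge C_0(1+\beta^{2/3})$,
\[
\Im v_\beta(x)=g_\beta(x)\,\Pi_\beta(x)\exp\Bigl(O\Bigl(\frac{1+\beta^{1/3}}{\sqrt x}\Bigr)\Bigr).
\]
\item[(ii)] As $\beta\to\infty$, we have $\Pi_\beta(x)\to1$ uniformly in $x$.
\item[(iii)] As $\beta\to0$, uniformly for $-3/4\le x\le1/4$,
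\[
\Pi_\beta(x)=\frac{1+o(1)}{(2\pi)^{1/4}}\sqrt{\Gamma(1+x)\max(-x,0)}\,\Bigl(\frac2\beta\Bigr)^{x+3/2}+O(\beta^{-5/4}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $\Lambda\ge2$ with $\Re V(\Lambda)>0$. By Lemma~\ref{lem:airy} there is $\beta_1\ge1$ such that $p(X)\ge\beta/2$ and $\eps(X)\ll\beta^{1/3}$ whenever $\beta\ge\beta_1$ and $0\le X-\Lambda\beta^{2/3}\le1$. For $\beta\le\beta_1$ take $X\in[2+\beta_1^2,3+\beta_1^2]$. Then $p(X)^2\ge X-\beta^2/4\ge\beta^2/4$, and $\eps(X)\ll1$ by Lemma~\ref{lem:conv}. In both cases Lemma~\ref{lem:outer} gives (i). The function $\Pi$ is continuous because it is a locally uniform limit of continuous functions.

(ii) Let $\Lambda$ be large and $0\le X-\Lambda\beta^{2/3}\le1$. As $\beta\to\infty$,
\[
g(X)\sim\beta^{1/3}\sqrt\Lambda\,e^{-4\Lambda^{3/2}/3},\qquad q(X)\sim\beta^{1/3}\Im V(\Lambda).
\]
Lemma~\ref{lem:airy} and \eqref{eq:airy} give $\eps(X)/\sqrt X\ll\Lambda^{-3/2}+o(1)$. So $\log(R(X)/\Pi(X))\ll\Lambda^{-3/2}+o(1)$ by Lemma~\ref{lem:outer}. Now let $\Lambda\to\infty$ and use \eqref{eq:airy}.

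(iii) For bounded $y$ we have $v(y)^2=y+O(\beta)$, so $v(y)=\sqrt y+O(\sqrt\beta)$ by \eqref{eq:Q}. Fix a large integer $J$ and put $X=x+J$. As $\beta\to0$, \eqref{eq:v} and the definition of $g$ give
\[
q(X)\sim q(x)\Bigl(\frac\beta2\Bigr)^J\sqrt{\frac{\Gamma(1+x)}{\Gamma(1+X)}},\qquad
g(X)\sim\Bigl(\frac\beta2\Bigr)^{X+3/2}X^{-1/4}\Bigl(\frac eX\Bigr)^{X/2}.
\]
We apply (i) at $X$ and let $J\to\infty$. By Stirling's formula,
\[
\Pi(x)\sim(2\pi)^{-1/4}\sqrt{\Gamma(1+x)}\,(2/\beta)^{x+3/2}q(x)
\]
uniformly in $x$. It remains to insert $q(x)=\sqrt{\max(-x,0)}+O(\sqrt\beta)$.
\end{proof}

By (i), the limit \eqref{eq:kappa} exists and equals $\int_0^1\Pi_\beta(x)\,dx$. Integrating (ii) and (iii), and using $\int_0^\infty\sqrt y\,e^{-\lambda y}dy=\frac12\sqrt\pi\lambda^{-3/2}$, we find
\begin{equation}\label{eq:kappalim}
\kappa(\beta)\to1\quad(\beta\to\infty),\qquad
\kappa(\beta)\sim\frac{(2\pi)^{1/4}}{(\beta\log(1/\beta))^{3/2}}\quad(\beta\to0).
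\end{equation}
We shall need the following consequences, all uniform in $\beta>0$ and $x$:
\begin{gather}
\Pi_\beta(x)\ll1+\beta^{-3/2},\qquad\kappa(\beta)\gg1,\qquad\kappa(\beta')\asymp\kappa(\beta)\ \text{ if }\beta'\asymp\beta,\label{eq:Pibound}\\
\Pi_{\beta'}(x)=(1+o(1))\Pi_\beta(x)+o(\kappa(\beta)),\quad\kappa(\beta')\sim\kappa(\beta)\quad\text{if }\beta'/\beta\to1.\label{eq:Pislow}
\end{gather}
It suffices to check these along sequences on which $\beta$ tends to $\infty$, to $0$, or to a positive limit. There they follow from (ii), from (iii), and from continuity, respectively.

\section{Terms with a given number of applications}\label{sec:N}

From now on $b=0$ and $m$ is fixed. A skeleton underlies exactly $\prod_\nu(m+h(\nu))$ terms that are $m$-open. Let $A_{N,k}$ be the number of $m$-open terms with $N$ applications and $k$ abstractions, and let $P_N(u)=\sum_kA_{N,k}u^k$.

We need slightly more general leaf weights $w_h\ge0$, with $w_h=h$ for all large $h$. For $0<u\le1/4$ put
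\[
P_{N,h}=\sum_\tau u^{k(\tau)}\prod_\nu w_{h+h(\nu)},
\]
where $\tau$ runs over the skeletons with $N$ binary nodes and $k(\tau)$ counts the unary nodes. The sum converges, since the coefficient of $u^k$ grows polynomially in $k$. The standard weights $w_h=h$ give $P_{N,m}=P_N(u)$.

For $t>0$ define $Y_h(t)\in Q$ by
\begin{equation}\label{eq:Yv}
Y_h(t)=2\sqrt t\;v_{u/\sqrt t}\Bigl(\frac{(1-u)^2}{4t}-h\Bigr)
\end{equation}
for large $h$, and by
\begin{equation}\label{eq:Y}
Y_h^2=1-2u-4tw_h+2uY_{h+1}
\end{equation}
for all $h$. The two formulas are consistent by \eqref{eq:v}. For the standard weights, \eqref{eq:Yv} holds for all $h$.

\begin{lemma}\label{lem:moment}
For all $N,h\ge0$,
\[
P_{N,h}=\frac1{2\pi}\int_0^\infty\Im Y_h(t)\,\frac{dt}{t^{N+2}} .
\]
In particular, the range $t\ge t_1$ contributes at most $t_1^{-N}P_{0,h}$.
\end{lemma}

\begin{proof}
For large $H$, let $P^H_{N,h}$ be the sum restricted to skeletons with $h+h(\nu)<H$ for all leaves. The series $T_h=\sum_NP^H_{N,h}t^N$ satisfy $T_H=0$ and $T_h=w_h+uT_{h+1}+tT_h^2$ for $h<H$. So $Y^H_h=1-2tT_h$ satisfies \eqref{eq:Y} for $h<H$, with $Y^H_H=1$.

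By backward induction, the radicands in this finite nested radical are at least $1$ for $t\le0$, and they lie in the open upper half-plane for $\Im t<0$. Thus $Y_h^H$ is analytic near $0$ and on $\mathbb C\setminus[0,\infty)$. It has continuous boundary values on the cut, which lie in $Q$ from below and are conjugate from above. Backward induction also gives $|Y^H_h|\le M\sqrt{(1+|t|)(h+1)}$, with $M$ independent of $H$. Wrapping the Cauchy integral for $[t^{N+1}]Y_h^H$ around the cut, we obtain
\[
P^H_{N,h}=\frac1{2\pi}\int_0^\infty\Im Y^H_h(t-i0)\,\frac{dt}{t^{N+2}} .
\]
As $H\to\infty$, the left side increases to $P_{N,h}$, and $Y^H_h(t-i0)\to Y_h(t)$ by Lemma~\ref{lem:conv}. Dominated convergence applies on $[\delta,\infty)$. The interval $(0,\delta)$ contributes at most $\delta P_{N+1,h}$. Letting $\delta\to0$ proves the formula, and the last claim follows by comparison with $N=0$.
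\end{proof}

In the rest of this section, $N\to\infty$ and $N^{-B}\le u\le N^{-1/B}$ for some fixed $B>1$. All estimates are uniform in $u$. We write
\[
\ell=\log\frac1u\asymp\log N,\qquad t_*=\frac{\Phi(u)}N\sim\frac\ell{4N},\qquad\beta_*=\frac u{\sqrt{t_*}} .
\]

\begin{proposition}\label{prop:PN}
We have
\[
P_N(u)\sim\frac{\kappa(\beta_*)}{2\pi}\,u^{3/2-m}\,\frac{N!}{\Phi(u)^{N+1}} .
\]
\end{proposition}

\begin{proof}
The right side is at least $N^{-O(1)}(et_*)^{-N}$. Since $e<3$, Lemma~\ref{lem:moment} shows that the contribution of $t\ge3t_*$ is exponentially small in comparison.

For $t\le3t_*$ put $x=(1-u)^2/(4t)$ and $\beta=u/\sqrt t$. Then $x\gg N/\log N$, $\beta\le\sqrt x$ and $1+2\sqrt x/\beta=1/u$. Moreover
\[
\int_0^x\log\Bigl(1+\frac{2\sqrt y}\beta\Bigr)dy=\Bigl(x-\frac{\beta^2}4\Bigr)\log\frac1u-\frac x2+\frac{\beta\sqrt x}2=\frac{\Phi(u)}t .
\]
So $2\sqrt t\,g_\beta(x)=(1-u)u^{3/2}e^{-\Phi(u)/t}$. By \eqref{eq:g}, $g_\beta(x-m)\sim u^{-m}g_\beta(x)$. Now \eqref{eq:Yv} and Proposition~\ref{prop:Pi}(i) give, uniformly for $t\le3t_*$,
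\[
\Im Y_m(t)\sim u^{3/2-m}e^{-\Phi(u)/t}\,\Pi_\beta(x).
\]
Substituting $G=\Phi(u)/t$, we see that this range contributes
\[
(1+o(1))\,\frac{u^{3/2-m}\,N!}{2\pi\,\Phi(u)^{N+1}}\;\E\bigl[\Pi_\beta(x)\mathbf 1_{G\ge N/3}\bigr].
\]
Here $G$ has the density $y^Ne^{-y}/N!$, while $x=(1-u)^2G/(4\Phi(u))$ and $\beta=\beta_*\sqrt{G/N}$.

The event $|G-N|>N^{2/3}$ has probability $\exp(-\Omega(N^{1/3}))$, so it is negligible by \eqref{eq:Pibound}. On its complement, \eqref{eq:Pislow} allows us to replace $\beta$ by $\beta_*$. Finally, the density of $x$ is unimodal with maximum $O(\ell/\sqrt N)$. Hence $x$ modulo $1$ has density $1+o(1)$, uniformly, and $\E\,\Pi_{\beta_*}(x)\sim\kappa(\beta_*)$.
\end{proof}

Choose a random skeleton with $N$ binary nodes, with probability proportional to $u^{k(\tau)}\prod_\nu(m+h(\nu))$. Its number $K$ of unary nodes has the law $\pi_k=A_{N,k}u^k/P_N(u)$, which we extend by zero to $k<0$. Put
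\[
\theta=\log u,\qquad\varphi(\theta)=-\log\Phi(e^\theta),\qquad\mu=N\varphi'(\theta),\qquad\sigma=\sqrt N/\ell .
\]
We have $\varphi'(\theta)\sim1/\ell$ and $\varphi''(\theta)\sim1/\ell^2$.

\begin{lemma}\label{lem:smooth}
We have $\sum_{k\in\mathbb Z}|\pi_{k+1}-2\pi_k+\pi_{k-1}|\ll\sigma^{-2}$.
\end{lemma}

\begin{proof}
Let $N\ge1$. Every skeleton is uniquely of the form $\lambda^j\tau_0$, where $\tau_0$ has a binary root. Fix $\tau_0$. Let $\alpha_j$ be the probability of $\lambda^j\tau_0$, with $\alpha_j=0$ for $j<0$. For $j\ge1$, write $H_\nu=m+h(\nu)\ge1$ for the leaves of $\lambda^j\tau_0$. Then $\alpha_{j-1}\alpha_{j+1}=\alpha_j^2\prod_\nu(1-H_\nu^{-2})$, and the inequality of arithmetic and geometric means gives
\[
\alpha_{j+1}-2\alpha_j+\alpha_{j-1}\ge-2\alpha_j\sum_\nu H_\nu^{-2}.
\]
This second difference is at least $-2\alpha_0$ for $j=0$, and nonnegative for $j<0$. The second differences add up to zero, so the sum of their absolute values is twice the sum of their negative parts. Summing over $\tau_0$, we obtain
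\begin{equation}\label{eq:twoterms}
\sum_k|\pi_{k+1}-2\pi_k+\pi_{k-1}|\le4\Pr(\text{the root is binary})+4\,\E\sum_\nu H_\nu^{-2}.
\end{equation}

We bound both terms by means of Lemma~\ref{lem:moment}. For arbitrary weights, \eqref{eq:Y} gives
\begin{equation}\label{eq:ImY}
\Re Y_h\,\Im Y_h=u\Im Y_{h+1}.
\end{equation}
Since $(\Re Y_h)^2\ge\Re Y_h^2$, it also shows that $\eta_h=\max(0,1-\Re Y_h)\in[0,1]$ satisfies $\eta_h\le4tw_h+\frac12\eta_{h+1}$. Thus
\begin{equation}\label{eq:Relow}
\Re Y_h\ge1-4t\sum_{j\ge0}2^{-j}w_{h+j}.
\end{equation}

Take the standard weights. The skeletons with a unary root have total weight $uP_{N,m+1}$. By \eqref{eq:ImY}, this is the integral of Lemma~\ref{lem:moment} for $P_{N,m}$ with the extra factor $\Re Y_m\ge0$. For $t\le3t_*$ that factor is at least $1-O(t_*)$, and the range $t\ge3t_*$ carries an exponentially small share of $P_{N,m}$. So the root is binary with probability $O(t_*)=O(\sigma^{-2})$.

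For the second term let $H=\lfloor1/(100t_*)\rfloor\asymp N/\ell$. The leaves with $H_\nu>H$ contribute at most $(N+1)/H^2\ll\sigma^{-2}$. For the others we use the weights $w'_h=h+\sigma^2/h$ for $1\le h\le H$, and $w'_h=h$ otherwise. Primes will refer to these weights. Then
\begin{equation}\label{eq:perturb}
\frac{P'_{N,m}}{P_{N,m}}=\E\prod_{H_\nu\le H}\Bigl(1+\frac{\sigma^2}{H_\nu^2}\Bigr)\ge\sigma^2\,\E\sum_{H_\nu\le H}H_\nu^{-2}.
\end{equation}
Let $t\le3t_*$ and $h\le H$. Since $t_*\sigma^2\asymp1/\ell$, \eqref{eq:Relow} shows that $\Re Y_h$ and $\Re Y'_h$ are at least $1/2$ for large $N$. By \eqref{eq:Y},
\[
|Y_h-Y'_h|\le4t(w'_h-w_h)+\tfrac12|Y_{h+1}-Y'_{h+1}|,\qquad Y_{H+1}=Y'_{H+1}.
\]
Therefore $\sum_{h\le H}|Y_h-Y'_h|\ll t_*\sigma^2\log H\ll1$, and \eqref{eq:ImY} yields
\[
\Im Y'_m=\Im Y_m\prod_{h=m}^H\frac{\Re Y_h}{\Re Y'_h}\ll\Im Y_m .
\]
The range $t\ge3t_*$ contributes at most $(3t_*)^{-N}P'_{0,m}\ll\sigma^2(3t_*)^{-N}$ to $P'_{N,m}$, which is negligible. So $P'_{N,m}\ll P_{N,m}$. Together with \eqref{eq:perturb} and \eqref{eq:twoterms}, this proves the lemma.
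\end{proof}

\begin{proposition}\label{prop:llt}
Uniformly in $k$,
\[
A_{N,k}\,u^k=\frac{P_N(u)}{\sigma\sqrt{2\pi}}\Bigl(e^{-(k-\mu)^2/(2\sigma^2)}+o(1)\Bigr).
\]
\end{proposition}

\begin{proof}
Consider any admissible sequence $u=u_N$. For fixed real $y$, Proposition~\ref{prop:PN} and \eqref{eq:Pislow} give
\[
\E e^{yK/\sigma}=\frac{P_N(ue^{y/\sigma})}{P_N(u)}\sim e^{N(\varphi(\theta+y/\sigma)-\varphi(\theta))}\sim e^{\mu y/\sigma+y^2/2}.
\]
Convergence of moment generating functions implies convergence in law~\cite{Cu42}. So the characteristic function $\chi_N(y)$ of $(K-\mu)/\sigma$ tends to $e^{-y^2/2}$. Lemma~\ref{lem:smooth} gives $|1-e^{iy/\sigma}|^2|\chi_N(y)|\ll\sigma^{-2}$, hence $|\chi_N(y)|\ll\min(1,y^{-2})$ for $|y|\le\pi\sigma$. The claim follows by dominated convergence from
\[
\sigma\pi_k=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\chi_N(y)\,e^{-iy(k-\mu)/\sigma}\,dy.\qedhere
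\]
\end{proof}

\section{Terms of a given size}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:2} and Corollary~\ref{cor:clt}]
A term with $N$ applications and $k$ abstractions has size $a+sN+ck$. Thus $L_{m,n}=\sum_NA_{N,k_N}$, where $N$ runs over the nonnegative integers for which $k_N=(n-a-sN)/c$ is a nonnegative integer. Since $\gcd(c,s)=1$, the values $k_N$ form a progression with difference $s$.

Put $u=\zeta^c=n^{-c/s+o(1)}$, $t=\zeta^s$ and $N_0=\psi(\zeta)=\Phi(u)/t$, so that $\beta=u/\sqrt t$. Write $\varphi'=\varphi'(\log u)$, and from now on let $\sigma=\sqrt{N_0}/\ell$. Equation~\eqref{eq:saddle} says that $N_0(s+c\varphi')=n-a$. Hence $N_0\sim n/s$ and $\sigma\sim\sqrt{sn}/(c\log n)$. Also $k_0=N_0\varphi'$, and
\begin{equation}\label{eq:kN}
k_N-k_0=-\frac sc(N-N_0),\qquad k_N-N\varphi'=-\Bigl(\frac sc+\varphi'\Bigr)(N-N_0).
\end{equation}
Let $\Delta=|N-N_0|$ and
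\[
M=\frac{\kappa(\beta)\,u^{3/2-m}}{t\sqrt{2\pi N_0}}\,e^{-N_0}.
\]
We have to show that $\zeta^{n-a}L_{m,n}\sim M/s$.

{\bf Case I:} $N<N_0/2$. A skeleton of a term of size $n$ has at most $2n+1$ nodes. So $A_{N,k_N}\le3^{2n+1}(n+m)^{N+1}$, and these $N$ contribute at most $n^{(1/2+o(1))n/s}$ to $L_{m,n}$. This is negligible against $M\zeta^{a-n}=n^{(1+o(1))n/s}$.

{\bf Case II:} $N_0/2\le N\le(n-a)/s$. The results of Section~\ref{sec:N} apply to $u$, and to $ue^y$ for bounded $y$. By Stirling's formula,
\[
N!\,N_0^{-N}\sim\sqrt{2\pi N}\,e^{-N_0}\exp\Bigl(N\log\frac N{N_0}-N+N_0\Bigr),
\]
and the last exponent lies between $0$ and $\Delta^2/N_0$. Proposition~\ref{prop:PN}, \eqref{eq:Pibound} and \eqref{eq:Pislow} therefore give
\[
t^NP_N(u)\ll Me^{\Delta^2/N_0},\qquad t^NP_N(u)\sim M\quad\text{if }\Delta=O(\sigma).
\]
For $\Delta=O(\sigma)$, Proposition~\ref{prop:llt} and \eqref{eq:kN} now yield
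\begin{equation}\label{eq:central}
\zeta^{n-a}A_{N,k_N}=\frac M{\sigma\sqrt{2\pi}}\Bigl(e^{-(k_N-k_0)^2/(2\sigma^2)}+o(1)\Bigr).
\end{equation}

To control larger $\Delta$ we apply Proposition~\ref{prop:llt} at $ue^y$, with $y$ bounded. It gives $A_{N,k}(ue^y)^k\ll P_N(ue^y)/\sigma$. By Proposition~\ref{prop:PN} and \eqref{eq:Pibound}, we have $P_N(ue^y)\ll P_N(u)\exp(N\varphi'y+Cy^2\sigma^2)$ for some constant $C$. Thus
\[
\zeta^{n-a}A_{N,k_N}\ll\frac M\sigma\exp\Bigl(\frac{\Delta^2}{N_0}-y(k_N-N\varphi')+Cy^2\sigma^2\Bigr).
\]
Choose $y$ with the sign of $k_N-N\varphi'$ and with $|y|=\frac cs\bigl(\frac1\sigma+\frac{2\Delta}{N_0}\bigr)$. By \eqref{eq:kN}, the exponent is at most
\[
-\frac\Delta\sigma-\frac{\Delta^2}{N_0}+O\Bigl(1+\frac{\Delta^2}{N_0\ell^2}\Bigr)\le-\frac\Delta\sigma+O(1).
\]
So $\zeta^{n-a}A_{N,k_N}\ll M\sigma^{-1}e^{-\Delta/\sigma}$ throughout Case~II.

This bound allows us to sum \eqref{eq:central} as a Riemann sum with mesh $s/\sigma\to0$. We obtain $\zeta^{n-a}L_{m,n}\sim M/s$, which is the asserted formula. The three cases for $\kappa(\beta)$ follow from \eqref{eq:kappalim}. Restricting the sum to $k_N\le k_0+y\sigma$ proves the corollary.
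\end{proof}

\section{Explicit formulas for the classical notions of size}\label{sec:classical}

Let $W$ denote Lambert's function, defined for $x>0$ by $W(x)e^{W(x)}=x$. With $y=1/z$, put $\Psi(y)=(n-a)\log y-\psi(1/y)$. For large $y$ this function is concave in $\log y$, and by \eqref{eq:saddle} its maximum is attained at $1/\zeta$. So $\zeta^{a-n}e^{-\psi(\zeta)}=e^{\max\Psi}$.

\subsection{Variables of size zero}

\begin{corollary}
Let $(a,b,c,d)=(0,0,1,1)$ and $\omega=W(4\sqrt e\,n)$. The number of closed terms of size $n$ is
\[
L_{0,n}\sim\frac8{(2\pi)^{1/4}\sqrt e}\;\frac{n^{1/4}}{\omega^{9/4}}\Bigl(\frac{4n}{e\omega}\Bigr)^ne^{n/\omega}.
\]
\end{corollary}

\begin{proof}
Here $s=c=1$ and $\Psi=\Psi_0+\frac12\log y-\frac12+\frac3{8y}$, where
\[
\Psi_0=n\log y-\frac y4\log y+\frac y8 .
\]
The function $\Psi_0$ is maximal at $y_0=4n/\omega$, where $e^{\Psi_0}=(4n/(e\omega))^ne^{n/\omega}$. For $y\asymp y_0$ we have $-\Psi_0''\asymp\omega/y_0$ and $\Psi'-\Psi_0'\ll1/y_0$. Hence $1/\zeta\sim y_0$ and $\max\Psi=\Psi(y_0)+o(1)$. Now apply Theorem~\ref{thm:2} with $\beta\sim y_0^{-1/2}$ and $\log(1/\beta)\sim\omega/2$.
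\end{proof}

\subsection{Variables of size one}

\begin{corollary}
Let $(a,b,c,d)=(1,0,1,1)$ and $\omega=W(4n)$. The number of closed terms with $n$ nodes is
\[
L_{0,n}\sim\frac{\kappa(1)\,e^{5/16}}{2\sqrt{\pi n}}\Bigl(\frac\omega{4n}\Bigr)^{3/16}\Bigl(\frac{4n}{e\omega}\Bigr)^{n/2}\exp\Bigl(\frac n{2\omega}+\frac{\omega-2}2\sqrt{\frac n\omega}\Bigr).
\]
\end{corollary}

\begin{proof}
Here $s=2$, $c=1$ and $\Psi=\Psi_0+\Psi_1+\frac38$, where
\[
\Psi_0=n\log y-\frac{y^2}4\log y+\frac{y^2}8,\qquad\Psi_1=\frac y2\log y-\frac y2-\log y .
\]
The function $\Psi_0$ is maximal at $y_0=e^{\omega/2}=\sqrt{4n/\omega}$. For $y=y_0+O(1)$ we have $\Psi''(y)=-(\omega+1)/2+O(\omega/y_0)$, and $\Psi'(y_0)=\omega/4-1/y_0$. Hence $1/\zeta=y_0+O(1)$ and
\[
\max\Psi=\Psi(y_0)+\frac{\omega^2}{16(\omega+1)}+o(1)=\Psi(y_0)+\frac{\omega-1}{16}+o(1).
\]
Moreover
\[
\Psi(y_0)=\frac n2\log\frac{4n}{e\omega}+\frac n{2\omega}+\frac{\omega-2}2\sqrt{\frac n\omega}-\frac\omega2+\frac38 .
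\]
Theorem~\ref{thm:2}, with $\beta=1$ and $\zeta^{-1/2}\sim e^{\omega/4}$, gives the result.
\end{proof}

\begin{remark}
A few steps of the recursion \eqref{eq:v} suggest that $\kappa(1)\approx2.75$. This numerical value is not certified and is not used above. We do not know a closed form for $\kappa(1)$, and we do not give a rate of convergence in Theorem~\ref{thm:2}.
\end{remark}

\end{document}
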